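\documentclass[12pt]{article}
\usepackage[left=2cm,right=2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@lemma
\makeatother

\newcommand{\D}{\mathrm D}
\newcommand{\R}{\mathrm R}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}

\title{Universality of tiling theorems over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every quadrilateral tiling of a closed orientable surface encodes an incidence theorem that is true over all fields. In the known cases, this theorem either remains true over all division rings, like Desargues' theorem, or forces commutativity, like Pappus' theorem. Izosimov asked whether other behavior is possible. We determine all possible behaviors. In each dimension $n\ge2$, every incidence theorem true over all fields, and in fact every universal sentence true in all fields, is equivalent over each division ring to the theorem of a single tiling. This tiling can be chosen so that any two vertices are joined by at most two edges. In particular, some tiling theorems hold over the quaternions but not over all division rings, and no algorithm decides whether a tiling theorem holds over all division rings. We also show that, in large dimension, a tiling theorem is governed by a finitely presented group attached to the tiling, and that every group-theoretic condition of this kind occurs.
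\end{abstract}

\tableofcontents

\section{Introduction}

Which incidence theorems hold in a projective space depends on its coordinate ring. Desargues' theorem holds over every division ring, and Pappus' theorem characterizes fields. Between these extremes lie many other theorems, such as those that Amitsur \cite{Ami} related to rational identities. Some of them hold over the quaternions without holding in general.

Richter-Gebert \cite{RG}, Glynn \cite{Gly}, and Fomin and Pylyavskyy \cite{FP} discovered that incidence theorems can be read off from graphs on surfaces. The \emph{master theorem} of \cite{FP} attaches to each quadrilateral tiling of a closed orientable surface a statement about points and hyperplanes that is true over all fields. Izosimov \cite{Izo} studied these statements over division rings. He proved that tilings of the sphere behave like Desargues' theorem, and that tilings of positive genus without multiple edges behave like Pappus' theorem once the dimension is large. For theorems attached to polygonal subdivisions he showed that these two behaviors are the only ones. He then asked whether a tiling theorem can hold over some noncommutative division rings and fail over others, and in particular whether a theorem of the quaternionic type above can come from a tiling \cite[Problem~6.6 and the paragraph after it]{Izo}.

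In this paper, we answer both questions affirmatively by describing all classes of division rings that tiling theorems define. Two restrictions on such a class are evident: it contains all fields, and it is defined by a universal sentence. We prove that there are no others, in any dimension $n\ge 2$ (Theorem~\ref{main}). Thus tiling theorems distinguish noncommutative division rings exactly as finely as arbitrary incidence theorems do, and no computable invariant of a tiling can decide whether its theorem holds over all of them. Our second result (Theorem~\ref{groups}) identifies the topology that does control the theorem in large dimension. It is the fundamental group of a complex obtained from the surface by identifying parallel edges, and it can impose an arbitrary finite system of relations. The tilings we construct have multiple edges, as the definitions in \cite{FP,Izo} allow. For Theorem~\ref{main} double edges suffice. We do not settle whether they can be avoided in the plane; see Problem~\ref{open}.

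Encoding equations by incidences is von Staudt's idea. K\"uhne, Pendavingh, and Yashfe \cite{KPY} used it, together with a theorem of Macintyre \cite{Mac}, to prove undecidability results for general configurations over division rings. Such encodings start from a frame of points assumed to be in general position. A tiling theorem has no hypothesis of that kind: its points and hyperplanes may coincide in any pattern, and all we know about a counterexample is that one tile, in an unknown place, is not coherent. Our proof builds the frames out of this one tile. The description of realizations by graph connections is taken from \cite{Izo}. Tilings with identified vertices appear in \cite{FP,KL}, and incidence theorems attached to complexes other than surfaces were introduced by Pylyavskyy and Skopenkov \cite{PS}. Note that \cite{KL,PS} concern which incidence theorems can be \emph{derived} from the master theorem. Our question is a different one, namely which of them hold over the same division rings as an instance of it.

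\section{Incidence theorems from tilings}\label{sec:main}

We follow the conventions of \cite[Section~5]{Izo}. A \emph{tiling} is a cell decomposition of a closed, connected, orientable surface into embedded quadrilaterals, called \emph{tiles}, with vertices colored black and white so that adjacent vertices have different colors. It is \emph{simple} if it has no multiple edges.

Let $\D$ be a division ring and let $\P^n(\D)$ be the projectivization of the left vector space $\D^{n+1}$. We use the same letter for a point and a vector representing it, and likewise for a hyperplane and a covector. Let $A,B$ be points lying on neither of the hyperplanes $\ell,m$. The quadruple $(A,B;\ell,m)$ is \emph{coherent} if $A=B$, or $\ell=m$, or the line $AB$ meets $\ell\cap m$. By \cite[Proposition~5.14]{Izo}, coherence amounts to either of the equivalent equations
\begin{equation}\label{coh}
\ell(A)\,\ell(B)^{-1}=m(A)\,m(B)^{-1},\qquad\qquad
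\ell(A)^{-1}m(A)=\ell(B)^{-1}m(B).
\end{equation}
Hence coherence is \emph{transitive}: for fixed $A,B$ it is an equivalence relation on the hyperplanes missing $A$ and $B$, and for fixed $\ell,m$ it is an equivalence relation on the points off $\ell$ and $m$.

\begin{definition}
A \emph{realization} of a tiling $\T$ in $\P^n(\D)$ puts a point at each black vertex and a hyperplane at each white vertex, so that the two ends of every edge are non-incident. The \emph{theorem of $\T$} holds in $\P^n(\D)$ if no realization has exactly one incoherent tile.
\end{definition}

We use two known facts. The theorem of $\T$ holds whenever $\D$ is a field \cite[Theorem~2.6]{FP}. It also holds, for every $\D$, whenever $\T$ tiles the sphere \cite[Theorem~5.13]{Izo}.

A \emph{universal sentence} is a statement $\forall x_1\dots\forall x_k\,\psi$, where $\psi$ is a Boolean combination of polynomial equations with integer coefficients in noncommuting variables. Any incidence theorem, with any nondegeneracy hypotheses, becomes a universal sentence when written in coordinates. The following is our main result.

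\begin{theorem}\label{main}
Let $n\ge2$ and let $\Phi$ be a universal sentence. One can effectively construct a tiling $\T$, in which any two vertices are joined by at most two edges, such that for every noncommutative division ring $\D$,
\[
\text{the theorem of $\T$ holds in $\P^n(\D)$}\quad\Longleftrightarrow\quad\text{$\Phi$ holds in $\D$.}
\]
\end{theorem}

The proof is given in Section~\ref{sec:proof}, using the tools of Section~\ref{sec:tools}. We first draw some consequences.

\begin{corollary}\label{classes}
Fix $n\ge2$. A class of division rings has the form
\[
\{\D : \text{the theorem of $\T$ holds in }\P^n(\D)\}
\]
for some tiling $\T$ if and only if it contains all fields and is defined by a universal sentence. In particular, every incidence theorem true over all fields is equivalent, over every division ring, to the planar theorem of one tiling.
\end{corollary}

\begin{proof}
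The theorem of a tiling is true over fields. By \eqref{coh} it is a universal sentence, since inverses can be eliminated by introducing more variables. The converse is Theorem~\ref{main}.
\end{proof}

\begin{example}[Quaternions]
By the theorems of Kaplansky and Amitsur--Levitzki \cite{Row}, a division ring satisfies the identity $\sum_{\sigma\in S_{2d}}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2d)}=0$ if and only if its dimension over its center is at most $d^2$. So for each $d$ there is a tiling whose planar theorem holds exactly over these division rings. For $d=2$, it holds over fields and quaternion algebras and over nothing else. This answers both questions of Izosimov.
\end{example}

\begin{corollary}
Let $\D,\D'$ be division rings, with $\D'$ noncommutative. Every planar tiling theorem that holds over $\D$ also holds over $\D'$ if and only if $\D'$ embeds in an ultrapower of $\D$.
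\end{corollary}

\begin{proof}
A ring embeds in an ultrapower of $\D$ if and only if it satisfies all universal sentences true in $\D$; see \cite{CK}. Since tiling theorems are universal sentences, this gives one implication. For the other, let $\Phi$ be true in $\D$. The theorem of the tiling provided by Theorem~\ref{main} holds over $\D$, whether or not $\D$ is a field. So it holds over $\D'$, and $\Phi$ is true in $\D'$.
\end{proof}

\begin{corollary}\label{undec}
Fix $n\ge2$. No algorithm decides whether the theorem of a given tiling holds in $\P^n(\D)$ for all division rings $\D$.
\end{corollary}

\begin{proof}
By \cite{Mac}, no algorithm decides whether a given universal sentence $\Phi$ holds in all division rings. Every field $\mathrm F$ embeds in a noncommutative division ring, for example the ring of skew Laurent series over $\mathrm F(s)$ twisted by $s\mapsto s+1$. So $\Phi$ holds in all division rings if and only if it holds in all noncommutative ones. Now apply Theorem~\ref{main}.
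\end{proof}

\begin{remark}
The assumption $n\ge2$ is necessary. On a projective line, $(A,B;\ell,m)$ is coherent exactly when $A=B$ or $\ell=m$. Any finite subset of $\P^1(\D)$ can be mapped injectively to $\P^1(\mathbb Q)$, so every tiling theorem holds in $\P^1(\D)$.
\end{remark}

\section{Tilings with constraints}\label{sec:tools}

It is convenient to impose coherence on quadruples that are not tiles. We show that this can always be simulated by an ordinary tiling.

\begin{definition}
A \emph{constrained tiling} consists of a tiling $\C$, called the \emph{core}, finitely many additional black and white vertices, and finitely many \emph{constraints}. A constraint is a quadruple $(A,B;\ell,m)$ of two distinct black and two distinct white vertices. The \emph{weight} of a black--white pair is the number of edges of $\C$ joining it plus the number of constraints containing it. We require the graph formed by all vertices and all pairs of positive weight to be connected.

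A \emph{counterexample} in $\P^n(\D)$ is an assignment of points to the black vertices and hyperplanes to the white ones such that all pairs of positive weight are non-incident, all constraints are coherent, and exactly one tile of $\C$ is incoherent.
\end{definition}

\begin{proposition}\label{glue}
From any constrained tiling one can construct a tiling $\T$ such that, for all $n$ and $\D$, the theorem of $\T$ fails in $\P^n(\D)$ if and only if the constrained tiling has a counterexample there. If all weights are at most $2$, then any two vertices of $\T$ are joined by at most two edges.
\end{proposition}

\begin{proof}
By a \emph{labeled surface} we mean a finite disjoint union of oriented tilings with labels on the vertices, such that equally labeled vertices have the same color and the four vertices of each tile have different labels. Call it \emph{bad} if it has a realization in $\P^n(\D)$ that gives equal values to equally labeled vertices and has exactly one incoherent tile.

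Begin with the core and, for each constraint, a sphere made of two tiles glued along their boundaries. Label the vertices of each sphere by the vertices of its constraint, and label each vertex of the core by itself. The two tiles of a sphere carry the same quadruple, so neither can be the only incoherent tile. Hence this labeled surface is bad if and only if a counterexample exists.

Suppose that two distinct vertices $v,v'$ have the same label. By symmetry we may assume they are black. We merge them in two steps, giving each new vertex a new label.

\emph{Step 1.} Choose a tile $(v,B;\ell,m)$ at $v$. Put a white vertex $w$ inside it and join $w$ to $v$ and $B$. The tile splits into $(v,B;\ell,w)$ and $(v,B;w,m)$. Do the same in a tile at $v'$, creating a white vertex $w'$.

This does not affect badness. Given a realization of the old surface, set $w=\ell$. Then the first half is coherent and the second carries the quadruple of the old tile. Conversely, by transitivity the old tile is coherent if both halves are, and incoherent if exactly one half is incoherent.

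\emph{Step 2.} Slit the surface along the edges $vw$ and $v'w'$, identify $v$ with $v'$, and take a new black vertex $u$. Insert two tiles with oriented boundaries
\[
v\to w\to u\to w'\to v,\qquad v\to w'\to u\to w\to v.
\]
Glue them to each other along $uw$ and $uw'$, and glue their four remaining sides to the four sides of the slits, respecting orientations. The slits open the links of $v$ and $v'$ into two arcs, and the corners of the new tiles join these arcs into one circle. The links of $w,w',u$ are circles as well. So the result is again a labeled surface.

This does not affect badness either. The new tiles carry the same quadruple $(v,u;w,w')$, so neither can be the only incoherent tile. Conversely, any realization of the old labeled surface extends by setting $u=v$, which makes both new tiles coherent.

Each merge lowers the number of vertices minus the number of labels by one. So we arrive at a labeled surface $\T$ in which all labels are different. It is connected because the graph of the constrained tiling is connected. Finally, a merge does not change the number of edges between any two old labels, and it joins each new label to any other label by at most two edges. Initially, the number of edges between two labels is their weight. This proves the last assertion.
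\end{proof}

Our core will be a torus on which a single incoherent tile produces many incoherent quadruples in known places.

\begin{lemma}\label{rings}
For each $N\ge2$ there is a simple tiling $\C_N$ of the torus containing $N$ pairwise disjoint $4$-cycles, called \emph{rings}, with the following properties for all $n\ge2$ and all $\D$.
\begin{enumerate}
\item In a realization with exactly one incoherent tile, every ring is incoherent.
\item Suppose that $\ell(A)=m(A)=\ell(B)=1$ and that $a=m(B)$ is not central in $\D$. Then there is a realization with exactly one incoherent tile in which every ring carries the quadruple $(A,B;\ell,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the tiling of Pappus' theorem \cite[Theorem~3.2]{FP}. It has black vertices $U_k,V_k$ and white vertices $h_k$, where $k\in\mathbb Z/3$, and nine tiles
\[
U_k\to h_{c+1}\to V_{k+c}\to h_{c+2}\to U_k,\qquad k,c\in\mathbb Z/3 .
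\]
Each of the $18$ black--white pairs is traversed once in each direction, and the tiles at each vertex form one cycle. The Euler characteristic is $9-18+9=0$, so this is a simple tiling of the torus.

Suppose that the values of $(h_0,h_1,h_2)$ on the six points are
\begin{equation}\label{pappus}
\begin{array}{lll}
U_0:\ (1,1,1),\quad & U_1:\ (1,a,ab),\quad & U_2:\ (1,b^{-1},b^{-1}ab),\\[2pt]
V_0:\ (1,a,a), & V_1:\ (1,b^{-1},1), & V_2:\ (1,1,ab),
\end{array}
\end{equation}
where $a,b\in\D^\times$. By \eqref{coh}, all tiles other than $(U_2,V_0;h_2,h_0)$ are coherent, and that tile is coherent if and only if $ab=ba$.

The cycle $\gamma=(U_0,U_1;h_0,h_1)$ is non-separating. Otherwise it would bound a disk, and by the theorem for the sphere it would be coherent whenever all tiles are. This fails for \eqref{pappus} with $a=2$, $b=1$ over $\mathbb Q$.

A \emph{layer} is the annulus between two $4$-cycles $(P,Q;p,q)$ and $(P',Q';p',q')$ formed by the four tiles
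\[
(P,P';p,q),\qquad (Q,Q';p,q),\qquad (P',Q';p,p'),\qquad (P',Q';q,q').
\]
Cut the torus along $\gamma$ and insert a stack of $N-1$ layers, so that corresponding vertices of the bounding cycles are copies of the same vertex of $\gamma$. The result is a simple tiling $\C_N$ of the torus. Its rings are the $N$ cycles bounding the layers, and each of them is non-separating.

(1) If a ring were coherent, we could cut along it and cap off the two holes with coherent tiles. This would give a tiling of the sphere with exactly one incoherent tile, which is impossible.

(2) Choose $b$ with $ab\ne ba$. Set $U_0=A$, $U_1=B$, $h_0=\ell$, $h_1=m$. Since $a\neq1$, the covectors $\ell,m$ are independent on the span of $A,B$, so some combination of them takes the values $1,ab$ on $A,B$. Let $h_2$ be this combination plus a nonzero covector vanishing on $A$ and $B$; one exists since $n\ge2$. Then $h_0,h_1,h_2$ are independent, so the other four points can be chosen to satisfy \eqref{pappus}. Give every ring the values $(A,B;\ell,m)$. Each tile of a layer then has two equal points or two equal hyperplanes, and is coherent.
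\end{proof}

\section{Proof of the main theorem of Section~\ref{sec:main}}\label{sec:proof}

We translate the failure of $\Phi$ into a system of equations, and the system into a list of coherent quadruples. We then impose these quadruples as constraints on $\C_N$ while keeping all weights at most $2$.

\begin{lemma}\label{normal}
From $\Phi$ one can construct a finite system $S$ in variables $x_0,\dots,x_k$, consisting of $x_0=0$, $x_1=1$, and equations of the form $x_p+x_qx_r=x_s$, such that $\Phi$ fails in a division ring if and only if $S$ has a solution in it.
\end{lemma}

\begin{proof}
The negation of $\Phi$ asserts the solvability of one of finitely many systems of equations and inequations. Replace each inequation $f\ne0$ by $fy=1$ with a new variable $y$. In a division ring, the condition ``all $f_i$ vanish or all $g_j$ vanish'' is equivalent to the vanishing of all products $f_ig_j$. This leaves one system of equations. Rewrite it without minus signs, and introduce a variable for every intermediate sum and product. Sums, products, and equalities of variables all have the required form, with the help of $x_0$ and $x_1$.
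\end{proof}

Introduce the following \emph{main vertices}:
\[
\text{black:}\quad O,\ E_1,\dots,E_n,\ E,\ X_{pq}\ \ (0\le p,q\le k);\qquad
\text{white:}\quad o,\ e_1,\dots,e_n,\ Y_r\ \ (0\le r\le k).
\]
Suppose they are assigned points and hyperplanes whose representatives are scaled so that $o(A)=1$ for every main black vertex $A$, and $\ell(O)=1$ for every main white vertex $\ell$. Put
\[
[A,\ell]=\ell(A)-1=\ell(A-O).
\]
By \eqref{coh}, three kinds of equalities between these numbers are then coherence conditions:
\begin{equation}\label{dict}
\begin{array}{lcl}
{[A,\ell]=[B,\ell]} &\Longleftrightarrow& (A,B;o,\ell)\text{ is coherent},\\[2pt]
{[A,\ell]=[A,m]} &\Longleftrightarrow& (O,A;\ell,m)\text{ is coherent},\\[2pt]
{[A,\ell]=0} &\Longleftrightarrow& (O,A;o,\ell)\text{ is coherent}.
\end{array}
\end{equation}
Let $\mathcal L$ be the list of quadruples of main vertices that correspond under \eqref{dict} to the following equalities, with tautologies omitted:
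\begin{enumerate}
\item[(a)] $[E_i,e_j]=0$ for $i\ne j$, \quad $[E,e_i]=[E_i,e_i]$, \quad $[E,e_i]=[E,e_1]$;
\item[(b)] $[X_{pq},e_1]=[X_{pp},e_1]$, \quad $[X_{pq},e_2]=[X_{qq},e_2]$, \quad $[X_{pp},e_1]=[X_{pp},e_2]$,\\ and $[X_{pq},e_i]=0$ for $i\ge3$;
\item[(c)] $[X_{00},e_1]=0$, \quad $[X_{11},e_1]=[E_1,e_1]$;
\item[(d)] $[E_1,Y_r]=[E_1,e_1]$, \quad $[E_2,Y_r]=[X_{r0},Y_r]$;
\item[(e)] $[X_{pq},Y_r]=[X_{s0},Y_r]$ for each equation $x_p+x_qx_r=x_s$ of $S$.
\end{enumerate}

\begin{proposition}\label{arith}
Suppose the main vertices are assigned points and hyperplanes of $\P^n(\D)$ so that all quadruples in $\mathcal L$ are coherent, while $(O,E_1;o,e_1)$ is incoherent. Then $S$ has a solution in $\D$.
\end{proposition}

\begin{proof}
Every main black vertex occurs with $o$ in some quadruple of $\mathcal L$, and every main white vertex occurs with $O$. These pairs are therefore non-incident, so we can scale the representatives as above, and (a)--(e) hold. The incoherence assumption says that $t=[E_1,e_1]$ is nonzero.

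By (a), $e_j(E_i-O)=t\,\delta_{ij}$. So the $n$ vectors $E_i-O$ are independent, and they form a basis of $\ker o$. For any main black vertex $A$, the vector $A-O$ lies in $\ker o$, and hence
\[
A-O=\sum_{i=1}^n[A,e_i]\,t^{-1}(E_i-O).
\]
Apply a main covector $\ell$ to this identity. In terms of $z(A,\ell)=t^{-1}[A,\ell]$, we get
\[
z(A,\ell)=\sum_{i=1}^n z(A,e_i)\,z(E_i,\ell).
\]
Set $x_p=z(X_{pp},e_1)$. By (c), $x_0=0$ and $x_1=1$. By (b), the numbers $z(X_{pq},e_i)$ are $x_p,x_q,0,\dots,0$. The first equality in (d) gives $z(E_1,Y_r)=1$, so
\[
z(X_{pq},Y_r)=x_p+x_q\,z(E_2,Y_r).
\]
In particular $z(X_{r0},Y_r)=x_r$, and the second equality in (d) gives $z(E_2,Y_r)=x_r$. Now (e) reads $x_p+x_qx_r=x_s$.
\end{proof}

Imposing $\mathcal L$ directly would give some pairs, such as $(O,o)$, a large weight. We avoid this by imposing each quadruple on fresh copies of its vertices.

\begin{definition}\label{copydef}
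Let $A$ be a black vertex of a constrained tiling with core $\C_N$. To \emph{copy} $A$, choose $n$ rings $(R_i,R_i';\rho_i,\rho_i')$, $1\le i\le n$, that do not contain $A$ and whose vertices occur in no constraint. Add black vertices $A'$, $K_1,\dots,K_n$, $F_1,\dots,F_n$ and white vertices $g_0,\dots,g_n$. For $1\le i\le n$, add the constraints
\begin{gather}
(R_i',K_i;\rho_i,\rho_i'),\qquad (R_i,K_i;\rho_i',g_i),\qquad (K_i,F_i;\rho_i,g_i),\label{c1}\\
(R_i,F_i;\rho_i,g_0),\qquad (R_i,F_i;g_{j-1},g_j)\quad(1\le j<i),\label{c2}\\
(A,A';g_{i-1},g_i).\label{c3}
\end{gather}
A white vertex is copied in the same way, with the two colors interchanged.
\end{definition}

\begin{lemma}\label{copy}
In every counterexample, a vertex and its copy have the same value. Moreover, after copying, every pair that occurs in one of the new constraints has weight at most~$2$.
\end{lemma}

\begin{proof}
By duality it is enough to treat a black vertex. By Lemma~\ref{rings}, the ring $(R_i,R_i';\rho_i,\rho_i')$ is incoherent. Transitivity and the three constraints \eqref{c1} show in turn that
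\[
(R_i,K_i;\rho_i,\rho_i'),\qquad (R_i,K_i;\rho_i,g_i),\qquad (R_i,F_i;\rho_i,g_i)
\]
are incoherent. So $g_i$ does not vanish on the vector $R_i-\rho_i(R_i)\rho_i(F_i)^{-1}F_i$. By \eqref{c2}, each of $g_0,\dots,g_{i-1}$ does vanish on it. Thus $g_i$ is not a combination of $g_0,\dots,g_{i-1}$. As this holds for all $i$, the covectors $g_0,\dots,g_n$ form a basis. By \eqref{c3}, the element $\kappa=g_i(A)g_i(A')^{-1}$ is independent of $i$. Then all $g_i$ vanish on $A-\kappa A'$, so $A$ and $A'$ are the same point.

Each of the four edges of a chosen ring occurs in exactly one new constraint, so it has weight~$2$. Every other pair in a new constraint involves a new vertex, and it occurs at most twice in \eqref{c1}--\eqref{c3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the core $\C_N$ with $N=1+4n|\mathcal L|$. Identify the main vertices $(O,E_1;o,e_1)$ with one of the rings, and add the remaining main vertices. For each quadruple in $\mathcal L$, make a new copy of each of its four vertices, and impose the quadruple formed by these four copies as a constraint. The copying operations use the other $N-1$ rings, each exactly once.

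The result is a constrained tiling. Each pair in a constraint formed by four copies has weight~$1$, so by Lemma~\ref{copy} all weights are at most $2$. Let $\T$ be the tiling given by Proposition~\ref{glue}. By Lemma~\ref{normal}, it remains to show that, for noncommutative $\D$, a counterexample in $\P^n(\D)$ exists if and only if $S$ has a solution in $\D$.

Suppose there is a counterexample. By Lemma~\ref{copy}, all quadruples in $\mathcal L$ are coherent. By Lemma~\ref{rings}, $(O,E_1;o,e_1)$ is incoherent. So Proposition~\ref{arith} gives a solution of $S$.

Conversely, let $x_0,\dots,x_k\in\D$ solve $S$, and let $t\in\D$ be a parameter. For $u,w\in\D^n$, define a vector and a covector by
\[
P_u=(1,tu_1,\dots,tu_n),\qquad H_w(v_0,\dots,v_n)=v_0+\sum_{i=1}^n v_iw_i .
\]
Then $H_w(P_u)=1+t\sum_i u_iw_i$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\D^n$, and let $\varepsilon$ be their sum. Set
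\[
\begin{array}{llll}
O=P_0,\quad & E_i=P_{\varepsilon_i},\quad & E=P_\varepsilon,\quad & X_{pq}=P_{(x_p,x_q,0,\dots,0)},\\[3pt]
o=H_0, & e_i=H_{\varepsilon_i}, & e=H_\varepsilon, & Y_r=H_{(1,x_r,0,\dots,0)}.
\end{array}
\]
Only finitely many values of $t$ make one of these covectors vanish on one of these vectors. A noncommutative division ring is infinite by Wedderburn's theorem, and its center is a proper additive subgroup, so it has infinitely many noncentral elements. Choose a noncentral $t$ for which all the pairings are nonzero.

We now have $[P_u,H_w]=t\sum_iu_iw_i$. The equalities (a)--(d) follow at once, and (e) holds because $x_0,\dots,x_k$ solve $S$. Give each copy the value of its original. Then all constraints formed by four copies are coherent.

Since $e_1(E_1)=1+t$ is not central, Lemma~\ref{rings} provides a realization of the core with exactly one incoherent tile in which every ring carries $(O,E_1;o,e_1)$. Where a black vertex was copied, set
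\[
K_i=E,\qquad F_i=E_i,\qquad g_0=o,\qquad g_i=e_i\qquad(1\le i\le n).
\]
The constraints \eqref{c1} become $(E_1,E;o,e_1)$, $(O,E;e_1,e_i)$, and $(E,E_i;o,e_i)$, which are coherent by~(a). In the constraints \eqref{c2} all four pairings equal $1$, and \eqref{c3} is coherent because $A'=A$. Where a white vertex was copied, make the same assignment with $O,E_i,E$ and $o,e_i,e$ interchanged. The table of pairings among these vectors and covectors is symmetric under this interchange, so the same verification applies. By the choice of $t$, all pairs occurring in constraints are non-incident. We have constructed a counterexample.
\end{proof}

\section{Tiling theorems in high dimensions}\label{sec:high}

In Theorem~\ref{main} the tiling depends on $n$. If instead the tiling is fixed and $n$ grows, the additive structure of $\D$ ceases to matter. For a group $G$ and an element $w\in G$, consider the property
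\[
Q(G,w):\qquad\text{every homomorphism $G\to\D^\times$ sends $w$ to $1$.}
\]

\begin{theorem}\label{groups}
\leavevmode
\begin{enumerate}
\item For every tiling $\T$ there are a finitely presented group $G$ and an element $w\in[G,G]$ with the following property. If $n+1$ is at least the number of black vertices of $\T$, then the theorem of $\T$ holds in $\P^n(\D)$ if and only if $\D$ satisfies $Q(G,w)$.
\item For every finitely presented group $G$ and every $w\in[G,G]$, there is a tiling whose theorem holds in $\P^n(\D)$ if and only if $\D$ satisfies $Q(G,w)$, simultaneously for all $n\ge2$.
\end{enumerate}
\end{theorem}

Recall that a \emph{connection} on a graph assigns elements of $\D^\times$ to oriented edges, with opposite orientations receiving inverse elements. A connection on the $1$-skeleton of a connected complex is \emph{flat} if its holonomy around each $2$-cell is trivial. Holonomies of flat connections are precisely the homomorphisms from the fundamental group to $\D^\times$; cf.~\cite[Section~3]{Izo}.

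\begin{proof}[Proof of Theorem~\ref{groups}]
(1) We adapt the argument of \cite[Theorem~8.15]{Izo}. Let $K$ be the complex obtained from $\T$ by identifying edges that have the same endpoints. For a tile $\tau$, let $G_\tau$ be the fundamental group of $K$ with the interior of $\tau$ removed, and let $w_\tau\in G_\tau$ be represented by $\partial\tau$. This loop bounds the rest of the surface, so $w_\tau\in[G_\tau,G_\tau]$.

A realization of $\T$ defines a connection $\phi(A\to\ell)=\ell(A)$ on the $1$-skeleton of $K$. By \eqref{coh}, a tile is coherent exactly when its holonomy is trivial. Conversely, every connection comes from a realization: send the black vertices to distinct basis vectors, and define each covector by its prescribed values on its neighbors. So the theorem of $\T$ is equivalent to the conjunction of the properties $Q(G_\tau,w_\tau)$. This conjunction is $Q(G,w)$, where $G$ is the free product of the $G_\tau$ and $w$ is the product of the $w_\tau$.

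(2) Write $w=\prod_{i=1}^g[u_i,v_i]$ with $g\ge1$, where $u_i,v_i$ are words in the generators of $G$. Let $\Sigma$ be a closed oriented surface of genus $g$ and $\Delta\subset\Sigma$ a closed disk. The fundamental group of $\Sigma\setminus\operatorname{int}\Delta$ is free on generators $a_i,b_i$, with boundary word $\prod_i[a_i,b_i]$. At a base point outside $\Delta$, attach a circle for each generator $x$ of $G$. Then attach $2$-cells along piecewise-linear loops that miss $\Delta$ and spell the relators of $G$, the words $a_iu_i^{-1}$ and $b_iv_i^{-1}$, and the words $xx^{-1}$. Call the result $K$. The fundamental group of $K\setminus\operatorname{int}\Delta$ is $G$, and $\partial\Delta$ represents the conjugacy class of $w$.

Triangulate $K$ so that $\Sigma$ is a subcomplex and some edge $\eta$ lies in the interior of $\Delta$. After barycentric subdivision, we may assume that the vertices have types $0,1,2$, with all three types present in every triangle. Every edge lies in at least two triangles; the cells $xx^{-1}$ ensure this on the attached circles. Let $K'$ be $K$ slit along $\eta$. Then $\pi_1(K')=G$, and the loop around the slit represents the conjugacy class of $w$.

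Define a constrained tiling whose white vertices are the vertices of $K$ and whose black vertices are the triangles of $K$. The core is the tiling of $\Sigma$ obtained by joining the center of each triangle to its three vertices, so that its tiles correspond to the edges of $\Sigma$. For each edge $\ell m\ne\eta$ of $K$ and each pair of distinct triangles $A,B$ containing it, impose the constraint $(A,B;\ell,m)$. All tiles of the core except the one at $\eta$ are among the constraints, so in a counterexample the incoherent tile is the one at $\eta$.

Given a counterexample, set $\phi(\ell\to m)=\ell(A)^{-1}m(A)$ for each side $\ell m$ of each triangle $A$. By \eqref{coh} and the constraints, $\phi$ is a well-defined connection on $K'$, and it is clearly flat. Its values on the two sides of the slit differ, so $Q(G,w)$ fails.

Conversely, suppose $Q(G,w)$ fails, and take a flat connection $\phi$ on $K'$ with nontrivial holonomy around the slit. Send each vertex of type $j$ to the $j$-th coordinate covector. Send a triangle $A$ with vertices $\ell_0,\ell_1,\ell_2$ of types $0,1,2$ to
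\[
\bigl(1,\ \phi(\ell_0\to\ell_1),\ \phi(\ell_0\to\ell_2),\ 0,\dots,0\bigr)\in\D^{n+1},
\]
where $\phi$ is evaluated on the sides of $A$ in $K'$. By flatness, $\ell_i(A)^{-1}\ell_j(A)=\phi(\ell_i\to\ell_j)$ for all $i\neq j$. So this assignment is a counterexample, for any $n\ge2$. Proposition~\ref{glue} completes the proof.
\end{proof}

\begin{example}[A theorem that fails only in infinite-dimensional division rings]\label{bs}
Take the Baumslag--Solitar group $G=\langle x,y\mid y^{-1}x^2y=x^3\rangle$ and $w=[y^{-1}xy,\,x]$. (Baumslag--Solitar groups are put to a similar use for matroids in \cite{KPY}.) By Britton's lemma, $w\ne1$. In a finite quotient of $G$, the elements $x^2$ and $x^3$ have the same order, so $x$ has odd order. Then $x$ is a power of $x^2$, hence $y^{-1}xy$ is a power of $x^3$, and $w$ is trivial. Finitely generated linear groups are residually finite by Mal'cev's theorem, so every finite-dimensional representation of $G$ kills $w$. On the other hand, $G$ is a torsion-free one-relator group, so it embeds in the multiplicative group of a division ring $\D_0$ \cite{LL}.

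We obtain a single tiling whose theorem holds, in every dimension, over every division ring that is finite-dimensional over its center, and yet fails in $\P^2(\D_0)$.
\end{example}

By \cite[Theorems~5.13 and~5.17]{Izo}, a simple tiling behaves in high dimension like the theorem of Desargues or that of Pappus. So multiple edges cannot be avoided in Theorem~\ref{groups}(2). This does not rule out avoiding them in Theorem~\ref{main} when $n$ is small, and we leave that question open.

\begin{problem}\label{open}
Can the tiling in Theorem~\ref{main} be chosen simple when $n=2$?
\end{problem}

\section{Variation: arbitrary rings}

Tiling theorems are defined over an arbitrary ring $\R$ in \cite[Section~8]{Izo}. There, non-incidence is replaced by the requirement that $\ell(A)$ be a unit, and coherence is still expressed by \eqref{coh} \cite[Proposition~8.7]{Izo}. The proofs of Proposition~\ref{glue} and Theorem~\ref{groups} use nothing else. Both results therefore hold over arbitrary rings, with $\R^\times$ in place of $\D^\times$.

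For the ring of $k\times k$ matrices over a field, a tiling theorem is a statement about subspaces of dimension $k$ and codimension $k$. The following examples show that validity for such subspaces and validity over division rings are independent of each other.

\begin{example}
The theorem of the tiling in Example~\ref{bs} holds for subspaces, for every $k$ and over every field. It fails over the division ring $\D_0$.
\end{example}

\begin{example}
Take $G=\langle x,y\mid x^2=1\rangle$ and $w=[x,y]$. In a division ring, $x^2=1$ implies $x=\pm1$, so the corresponding tiling theorem holds over all division rings and in all dimensions. It fails in the plane over the ring of rational $2\times2$ matrices, which contains noncentral involutions. Theorems of spherical tilings hold over all rings \cite[Section~8]{Izo}. So this theorem, although valid over every division ring, cannot be obtained by cutting its surface into spheres as in \cite[Remark~5.21]{Izo}.
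\end{example}

\begin{thebibliography}{99}

\bibitem{Ami} S.\,A. Amitsur. Rational identities and applications to algebra and geometry. \emph{J. Algebra} 3 (1966), 304--359.

\bibitem{CK} C.\,C. Chang and H.\,J. Keisler. \emph{Model Theory}. Third edition, North-Holland, 1990.

\bibitem{FP} S. Fomin and P. Pylyavskyy. Incidences and tilings. arXiv:2305.07728.

\bibitem{Gly} D.\,G. Glynn. A rabbit hole between topology and geometry. \emph{ISRN Geometry}, 2013.

\bibitem{Izo} A. Izosimov. Surface topology and incidence theorems over division rings. arXiv:2603.00288.

\bibitem{KL} L. K\"uhne and M. Larson. Absolute incidence theorems and tilings. arXiv:2512.14316.

\bibitem{KPY} L. K\"uhne, R. Pendavingh, and G. Yashfe. Von Staudt constructions for skew-linear and multilinear matroids. \emph{Combinatorial Theory} 3 (2023); arXiv:2012.07361.

\bibitem{LL} J. Lewin and T. Lewin. An embedding of the group algebra of a torsion-free one-relator group in a field. \emph{J. Algebra} 52 (1978), 39--74.

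\bibitem{Mac} A. Macintyre. The word problem for division rings. \emph{J. Symbolic Logic} 38 (1973), 428--436.

\bibitem{PS} P. Pylyavskyy and M. Skopenkov. Incidences, tilings, and fields. arXiv:2505.02229.

\bibitem{RG} J. Richter-Gebert. Meditations on Ceva's theorem. In \emph{The Coxeter Legacy: Reflections and Projections}, Amer. Math. Soc., 2006, 227--254.

\bibitem{Row} L.\,H. Rowen. \emph{Polynomial Identities in Ring Theory}. Academic Press, 1980.

\end{thebibliography}

\end{document}
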